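# The hard-core model on a Penrose rhombus tiling has a unique Gibbs measure at every activity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let G be the graph of vertices and edges of a Penrose P3 tiling. It is bipartite, with degrees from 3 to 7. For a finite vertex set Λ and an independent set τ outside Λ, the hard-core measure $\mu_\Lambda^\tau$ gives each independent set $S\subset\Lambda$ compatible with τ a probability proportional to $\lambda^{|S|}$.

Mazel, Stuhl and Suhov [8] showed that the model has a unique ground state, of density $(57-25\sqrt5)/2$, and a unique Gibbs measure for $\lambda>10^5$. General criteria give uniqueness at low activity. Weitz's theorem [10] covers $\lambda<6^6/5^7\approx0.597$, and other thresholds are given by the site percolation threshold [2] or the connective constant [9]. The phase diagram at intermediate activities is posed as an open problem in [8], and I know of no later progress on it. We solve that problem.

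**Theorem.** There are absolute constants $c_1,c_2>0$ such that for every P3 tiling, every $\lambda>0$, all finite $\Delta\subset\Lambda$ and all boundary conditions τ, τ′,
$$\big\|\mu^\tau_\Lambda|_\Delta-\mu^{\tau'}_\Lambda|_\Delta\big\|_{TV}\le c_1|\Delta|\,e^{-c_2\operatorname{dist}(\Delta,\Lambda^c)}.\tag{1}$$
In particular, the Gibbs measure is unique for every $\lambda>0$.

**Corollary.** Correlations decay exponentially at a rate independent of λ. The expectation of every local function is $C^\infty$ in $\lambda\in(0,\infty)$.

Analyticity in λ is not claimed.

For $\lambda\le16/9$ we use Weitz's tree, with a two-step estimate at the vertices of degree 3 in the spirit of [4]. For $\lambda\ge16/9$ we use van den Berg's disagreement paths [1]. We show that such a path must cross many small gadgets, and that the crossings are subcritical uniformly in λ. The decomposition was suggested by the cluster structure described in [5, 7, 8], but no result of those papers is used.

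## 2. The graph

### 2.1 Coordinates

We use two classical facts [3, 6]: the list of vertex stars, and the fact that every Penrose tiling is the subdivision of another one.

Each rhombus has two *double* and two *single* edges. Call the corner between the double edges its *pole*, the opposite corner its *tip*, and the other two corners its *sides*. We call single edges *arrows*. They run from tip to side in a thick rhombus and from side to tip in a thin one. The eight vertex stars are as follows, with de Bruijn's names in brackets.

| Type | Corners at the vertex |
|---|---|
| S; K; Q | poles of 5 thick; of 3 thick and 1 thin; of 1 thick and 2 thin |
| C [D] | a thin tip, and two thick sides sharing a double edge |
| B [J] | in cyclic order: thick tip, thin side, thick side, thick side, thin side |
| $A_5$ [S5] | five thick tips |
| $A_4$ [S4] | four thick tips and an adjacent pair of thin sides |
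| $A_3$ [S3] | three thick tips and two such pairs, the pairs not adjacent |

A vertex of type A has only outgoing arrows. A vertex of type B has one incoming arrow, from its *parent* of type A, and two outgoing arrows to vertices of type C. The non-pole end of a double edge has type A, B or C according as the edge borders 0, 1 or 2 thick rhombi.

Subdivision adds a vertex $e'$ on each arrow $e$ and a vertex $R'$ inside each thick rhombus $R$. It produces three kinds of rhombi.

- Each thick $R$ gives a thick rhombus with pole at the tip of $R$, tip $R'$, and sides on the two arrows of $R$.
- Each double edge $vP$, where $P$ is the pole, gives a thick rhombus with pole $v$ and tip $P$. Its side in an adjacent old rhombus $R$ is $R'$ if $R$ is thick. If $R$ is thin, it is $e'$ for the arrow $e$ of $R$ at $v$.
- Each arrow $e$ gives a thin rhombus with pole at the end of $e$ and tip $e'$. Its side in an adjacent $R$ is $R'$ if $R$ is thick, and the pole of $R$ if $R$ is thin.

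Let T be the tiling whose second subdivision is G. From now on, rhombi, arrows and types refer to T. Applying the rule twice gives the vertices of G:

- $s_P$ for each pole $P$, and $h_v$ for each other vertex $v$;
- $q_e$ for each arrow $e$, and $d_{eR}$ for each of the two rhombi $R$ containing $e$;
- $j_R,k_R,b_R$ for each thick $R$, and $j_{vP}$ for each double edge.

It also gives the edges. Let $e=(v\to w)$ lie in the rhombi $R$ and $\tilde R$, and let $P$ be the pole of $R$. Put $j(e,R)=j_R$ if $R$ is thick and $j(e,R)=j_{vP}$ if $R$ is thin. The vertices of degree 3 have the neighbourhoods
$$\begin{aligned}
N(q_e)&=\{h_w,\ j(e,R),\ j(e,\tilde R)\},\\
N(d_{eR})&=\{h_w,j_R,k_R\}\ \ (R\text{ thick}),\qquad N(d_{eR})=\{h_w,j_{vP},s_P\}\ \ (R\text{ thin}),\\
N(b_R)&=\{s_P,j_{v_1P},j_{v_2P}\}\ \ (R\text{ thick with sides }v_1,v_2).
\end{aligned}\tag{2}$$
The other vertices are called *high*. The edges between high vertices are
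$$h_{\operatorname{tip}R}\sim j_R,\qquad h_v\sim j_{vP},\qquad k_R\sim j_{v_1P},\qquad k_R\sim j_{v_2P}.\tag{3}$$

### 2.2 Wheels, links and nodes

A *link* is a thick rhombus whose two sides both have type C. The links are the five rhombi at each S pole and the middle thick rhombus at each K pole.

Each pole $P$ of type Q or K carries a *wheel*. It consists of the *centre* $s_P$, its five neighbours (the *spokes*), and a *ring* of five further vertices. Each spoke is adjacent to two consecutive ring vertices. There are two kinds of wheel.

- **Hexagon** (type Q). The ring is $h_1,u_1,u_2,h_2,j_0$. Here $h_i=h_{C_i}$ for the two thin tips $C_i$, and $u_i=j_{B_iP}$ for the two thick sides $B_i$. Also $j_0=j_{AP}$, where $A$ is the common side of the two thin rhombi. We call $A$ the *head* of the hexagon and the thick tip its *tail*.
- **Boat** (type K). The ring is $h,u_1,w_1,w_2,u_2$. Here $h=h_C$ for the thin tip $C$. Also $u_i=j_{B_iP}$ and $w_i=j_{C_iP}$, where $B_i,C_i$ are the sides of the $i$th outer thick rhombus. The tip $A^i$ of that rhombus is the parent of $B_i$.

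The vertices $h_C$ are called *hubs*, and each lies in exactly one wheel. A link *joins* the wheels of the hubs at its two sides. The poles of these two wheels are distinct mirror images in the long diagonal of the link. The thick rhombi at the hubs of one wheel have pairwise non-parallel long diagonals. Hence different links join a wheel to different wheels.

We partition the high vertices other than hubs and centres into *nodes* of bounded diameter.

- The **territory** of a vertex $A$ of type A. For $v$ equal to $A$ or a child of $A$, it contains $h_v$, every $j_{vP}$, and $j_R$ for every thick $R$ with tip $v$. It also contains $k_R$ for every non-link $R$ with tip $A$, and $w_i$ for every boat with $A^i=A$.
- The **core** at an S pole $P$. It consists of $s_P$, the five $j_{CP}$ and the five $k_R$.
- The **gate** at a K pole. It is the single vertex $k_R$ of the link at that pole.

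Cores and gates are called *side nodes*. The side node of a link is the one at its pole. The side node of a hub $h_C$ is the one at the common pole of the two thick rhombi at $C$. The territory of a link $R$ is the one containing $j_R$. The territories of a wheel are its head and tail, or $A^1$ and $A^2$.

**Lemma 1.**

(a) The wheels and links having a given territory are arranged as follows, each link joining its two neighbours.

- $A_5$: a cycle of five hexagons alternating with five links. The territory is the tail of each hexagon.
- $A_4$: a row boat–link–hexagon–link–hexagon–link–boat, the territory being the tail of both hexagons. There is one more hexagon, of which it is the head.
- $A_3$: two rows, boat–link–boat and hexagon–link–hexagon. The territory is the head of both hexagons.

(b) The side node of a boat's hub is a core. So is the side node of the link between the two hexagons at an $A_3$. The side nodes of the two hubs of a hexagon are a core and a gate if its head is an $A_3$. If its head is an $A_4$, they are two gates and its tail is an $A_5$.

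(c) A core is the side node of five links and five hubs, which alternate cyclically. The gate of a boat is the side node of one link and two hubs. These hubs lie in hexagons with heads $A^1$ and $A^2$, whose common tail is the territory of that link.

*Proof.* (a) Go round the star of $A$. A thick rhombus with two, one or no sides of type B gives a hexagon, a boat or a link, respectively. Each child gives a link joining the two adjacent wheels. Each thin pair gives a hexagon with head $A$.

(b), (c) The two thick rhombi at a boat's hub have tips of type B, so both are links and their pole has type S. Every thin rhombus has a side of type B. In a boat, $C_i$ receives an arrow from $A^i$, so its other arrow comes from a vertex of type B, and its thin rhombus lies in a hexagon with head $A^i$. This proves (c). It also shows that a link with tip of type A has an S pole.

The side nodes of a hexagon can now be read from the star of its head. A hexagon with two gates is not joined to a boat, so by (a) its tail is not an $A_4$. ∎

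## 3. Activities λ ≤ 16/9

By Weitz's theorem [10], the occupation probability of a vertex equals that of the root in its tree of self-avoiding walks. The leaves that close a cycle are pinned by a rule independent of the boundary condition. Delete the pinned leaves, and also the parents of the occupied ones.

Let $r_v$ be the occupation odds of $v$ in its own subtree. Put $p_v=r_v/(1+r_v)$ and $y_v=\log(1+r_v)$. Then $r_v=\lambda\exp(-\sum y_w)$, where $w$ runs over the children of $v$.

Two boundary conditions at distance $n+2$ give the same tree down to depth $n$. Interpolate linearly between their values of $y$ at depth $n$, and let $\delta_v$ be the absolute derivative of $y_v$ along the interpolation. Then
$$\delta_v\le p_v\sum\delta_w.$$
For $\lambda\le1/7$ this contracts by a factor $6/8$ per level below the root. So assume $1/7\le\lambda\le1.78$. Then all the $y_v$ lie in a fixed compact subset of $(0,\infty)$.

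We assign a number $e_v$ to each non-root vertex and write $\varepsilon_v=\sum e_w$ for the sum over its children. A vertex of degree 3 in G gets $e_v=.05$ if its parent is some $s_P$, and $e_v=0$ otherwise. A high vertex whose parent is high gets the value in the table below. The bounds on $\varepsilon_v$ follow from (3).

| vertex → parent | $\varepsilon_v\le$ | $e_v$ | $r_*$ |
|---|---|---|---|
| $j_R\to h$, $\ j_{AP}\to h_A$, $\ h_C\to j_{CP}$ | 0 | .185 | .1712 |
| $j_{BP}\to h_B$ | .225 | .221 | .202 |
| $k\to j$ | .253 | .225 | .206 |
| $j\to k$, $\ h_B\to j_{BP}$ | .410 | .253 | .2296 |
| $h_A\to j$, $\ h_B\to j_R$, $\ j_{CP}\to h_C$ | .740 | .321 | .286 |

High vertices whose parent has degree 3 get no number.

**Claim.** There is an absolute $\gamma<1$ with the following property. If $\delta_w\le\kappa(y_w+e_w)$ for all numbered children and grandchildren $w$ of a numbered vertex $v$, then $\delta_v\le\gamma\kappa(y_v+e_v)$.

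Take $\kappa=1$. For a high vertex $v$ the hypothesis gives
$$\delta_v\le p_v\big(\log(\lambda/r_v)+\varepsilon_v\big).\tag{4}$$
Differentiation in $r$ shows that if $c>-1$ and $L\le r_*e^{(1+c)(1+r_*)}$, then
$$\max_{r>0}\Big[\frac r{1+r}\log\frac Lr-c\log(1+r)\Big]\le(1+c)r_*-c\log(1+r_*).\tag{5}$$
Take $c=1$, $L=1.78e^{\varepsilon_v}$ and the tabulated $r_*$. The right side of (5) is then less than $e_v$, so $\delta_v<y_v+e_v$.

Now let $v$ have degree 3, and let $w$ be a child of $v$. Call $w$ *heavy* if it is an $h_B$ or a $j_{CP}$. By the table, $\varepsilon_w\le.635$ if $w$ is heavy and $\varepsilon_w\le.506$ otherwise. We claim that
$$p_w\big(\log(\lambda/r_w)+\varepsilon_w\big)+.2y_w-.1\log(\lambda/1.78)\le\begin{cases}.756&w\text{ heavy},\\ .701&\text{otherwise.}\end{cases}\tag{6}$$
Fix $r_w$. If $p_w\ge.1$, the left side is largest at $\lambda=1.78$, and (5) applies with $c=-.2$ and $r_*=.798$ or $.737$. If $p_w<.1$, the left side is largest at $\lambda=1/7$, where it is below $.22+.022+.253$. This also covers a missing child, for which $r_w=0$.

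By (2), both children can be heavy only if the parent of $v$ is some $s_P$. Summing (6) over the two children and using (4) gives
$$\sum\delta_w\le1.347+e_v+.2\log r_v.$$
On the other hand, $y/p$ is convex in $\log r$, with derivative $1-y/r$. This derivative equals $.2$ at some $r\in(.538,.539)$. Therefore $y/p\ge1.354+.2\log r$, and again $\delta_v<y_v+e_v$. Compactness makes these strict inequalities uniform, which proves the claim.

By the claim, the derivative at the root is exponentially small in $n$. The argument applies in every induced subgraph of G, so we can couple the vertices of Δ one at a time. This proves (1) for $\lambda\le1.78$, and in particular for $\lambda\le16/9$.

## 4. Disagreement paths and chains

From now on $\lambda\ge16/9$. Take independent samples $\sigma\sim\mu_\Lambda^\tau$ and $\sigma'\sim\mu_\Lambda^{\tau'}$.

The left side of (1) is at most the probability that a path of disagreements joins Δ to $\Lambda^c$ [1]. Indeed, when there is no such path, swapping σ and σ′ on the disagreement components that meet Δ preserves the measure.

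Call an even vertex *open* if it lies in σ, and an odd vertex *open* if it lies in σ′. Other vertices are *closed*. Every disagreement path is open, possibly after exchanging σ and σ′. So it suffices to bound the probability of a long open path.

We now define *objects*. Each is an event together with a set of nodes, which it is said to *contain*.

- A **link** object occurs if $j_R$ and $k_R$ are open and both hubs of the link $R$ are closed. It contains the territory and the side node of $R$.
- A **hexagon** object occurs if a hub is open, or if both $s_P$ and $j_0$ are open. It contains the head, the tail, and the side node of each open hub.
- A boat is *crossed* if $w_1$ and $w_2$ are both open, or if $s_P$ is open together with one of $u_1,w_1$ and one of $u_2,w_2$. A **strong boat** object occurs if the boat is crossed or its hub is open. It contains $A^1$, $A^2$ and the gate. If the hub is open, it also contains the core of the hub.
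- A **weak boat** object occurs if $w_i$ is open and the boat is not strong. It contains $A^i$ and the gate.

Different sets of open hubs count as different objects, so the objects of one wheel are mutually exclusive. Hexagon objects and strong boat objects are called *strong*. Each object depends only on vertices of one parity.

**Lemma 2.** If an open path visits two different nodes in succession, some occurring object contains both.

*Proof.* Successive high vertices on the path are adjacent or share a neighbour of degree 3. By (2) and (3), the direct steps between different nodes are of three kinds:

- from $w_1$ to $w_2$;
- from a gate to $w_i$;
- from $j_R$ to $k_R$ in a link.

The first two produce a boat object containing both nodes. The third produces the link object, unless a hub of the link is open. In that case the wheel of that hub contains both nodes.

Any other passage runs through the hubs or the centre of a single wheel. One step from a hub leads to the centre, to a territory of the wheel, or to the side node of that hub. This settles passages that use a hub. A passage through the centre alone joins two ring vertices in different territories, so the wheel is strong. ∎

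A *chain* is a sequence of objects, belonging to distinct wheels and links, in which two objects share a node exactly when they are consecutive. Take an open path from $v$ to distance $n$, and choose a shortest sequence of occurring objects connecting its first node to its last. This sequence is a chain, and its length is at least a constant times $n$.

Keep only its first $m$ objects, where $m$ is a small constant times $n$. Then every vertex used below lies in Λ. It remains to show that an occurring chain of length $m$ starts near $v$ with probability exponentially small in $m$.

For each consecutive pair of objects choose a common node, the *junction*, as follows. If both objects are strong and a link joins their wheels, take the territory of that link. Otherwise take a common territory if there is one, and a common side node if there is none.

Given a chain, let $F$ be the event that all its objects other than weak boats occur. When we append a strong object or a link, there are four cases.

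- **Closed** or **open**: the last object is strong, and the new object is a link at one of its hubs, or belongs to the wheel across such a link. The case is named after the state of that hub.
- **Used**: the last object is a link at a hub of the new wheel.
- **Regular**: any other situation.

A link shares its territory with all strong objects of the two wheels it joins. So only the last object of the chain can be in one of the first three positions. If the junction is a side node, the case is regular.

**Proposition 3.** Conditionally on $F$, the following upper bounds hold for the wheel or link being appended.

| Event | regular | closed | open | used |
|---|---|---|---|---|
| boat is strong | .194 | .231 | .351 | .254 |
| its hub is open | .066 | .087 | | 0 |
| hexagon is strong | .104 | .119 | .153 | .112 |
| a given hub of it is open | .053 | .070 | .153 | .093 |
| both its hubs are open | .010 | | | |
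| link occurs | .064 | .150 | 0 | |

Blank entries are not needed. Moreover, a chain with $w$ weak boats occurs with probability at most $\mathbb P(F)(.237)^w$.

## 5. Proof of Proposition 3

Put
$$t=\frac1{1+\lambda}\le.36,\qquad x=1-t,\qquad z=xt\le.2304 .$$
We often use $x^2t\le4/27$.

**Lemma 4.** In a finite bipartite graph, let $I$ be a set of vertices of one parity, let $U=I\cup N(I)$, and let $Z\subset N(I)$. Order configurations so that occupying vertices of $N(I)$ and vacating vertices of $I$ is increasing. Condition the hard-core measure on any event determined outside $U$, and on the vacancy of any subset of $N(I)$ containing $Z$. The resulting law on $U$ is stochastically dominated by the hard-core measure on the subgraph induced by $U\setminus Z$.

*Proof.* The latter measure satisfies the FKG lattice condition in this order. A configuration outside $U$ only forces further vertices of $N(I)$ to be vacant, and that is a decreasing event. ∎

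We apply the lemma in the sample that determines the new object, conditioning on the other sample. In this sample $F$ involves only high vertices with the parity of $N(I)$.

After summing over $I$ and normalising, a set $S\subset N(I)$ has weight $\lambda^{|S|}t^{|N(S)\cap I|}$. All weights below use this normalisation.

### 5.1 Ports

A *port* of a wheel is a pair $(e,R)$, where $e$ is an arrow into one of its hubs and $R$ is the thick rhombus containing $e$.

- A boat has two ports, and both rhombi are links.
- A hexagon has two *front* ports, where $q_e\sim u_i$, and both rhombi are links. It also has two *back* ports, where $q_e\sim j_0$.

A port has *level* 2 if its hub is occupied. It has level 1 if the hub is vacant and the other ring neighbour of $q_e$ is occupied. Otherwise it has level 0. Level 1 forces $q=q_e$ to be vacant. Level 2 also forces $d=d_{eR}$ to be vacant.

Let $q',d'$ be the corresponding vertices for the other arrow of $R$, and let $h'$ be their common $h$-neighbour. Define the level on that side in the same way. Summing over $q,d,q',d',j_R,k_R$ gives the following symmetric matrix, indexed by the two levels:
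$$M=\begin{pmatrix}1+z+zt&t(1+2z)&t^2(1+2x)\\ t(1+2z)&t^2(1+x+z)&t^2(1+z)\\ t^2(1+2x)&t^2(1+z)&t^2\end{pmatrix}.$$

To each port we attach a set $I_0$ of vertices of degree 3. Consider the hard-core model on $I_0\cup N(I_0)$ with our wheel's ring removed. Let α be the probability that $q$ is vacant, and β the probability that both $q$ and $d$ are vacant. If the far side has level weights $V=(V_0,V_1,V_2)$, then
$$\alpha=\frac{(MV)_1}{(MV)_0},\qquad\beta=\frac{(MV)_2}{(MV)_0}.$$

At most one port is not regular, namely the one facing the last object of the chain. We prove the following bounds.

| Port | α ≤ | β ≤ |
|---|---|---|
| regular, $R$ a link | $4t/3$ | $.74t$ |
| any regular port | .48 | .31 |
| closed | $\min(2t,.48)$ | $t$ |
| open | .54 | .44 |

At a used port we take $I_0=\emptyset$. Our hub is then vacant, which we record as $\alpha=1$, $\beta=0$.

**Open and closed ports.** For an open port take $I_0=\{q,d\}$, which corresponds to $V=(0,0,1)$. For a closed port take $I_0=\{q,d,d'\}$ with $h'$ vacant, which corresponds to $V=(0,1,0)$. The bounds can be read from $M$.

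**$R$ is not a link.** The other arrow $f$ of $R$ ends at a vertex of type B and lies in another thick non-link $\tilde R$. Take $I_0=\{q,d,q',d',d_{f\tilde R}\}$. Then $V=(1+x,\lambda,\lambda(1+\lambda))$ and
$$MV=(6-3t-3t^2+t^4,\ \ 1+4t-t^2-6t^3+3t^4,\ \ 1+6t^2-9t^3+3t^4).$$
The first entry decreases in $t$ and the other two increase. Evaluating at $t=.36$ gives $\alpha<.46$ and $\beta<.31$.

**$R$ is a regular link.** The wheel across $R$ has no strong object in the chain. Let $I_0$ consist of $q,d,q',d'$, the five spokes of that wheel, and the two vertices $q'',d''$ of the other port at $h'$. If the rhombus of that other port is a link of the chain, omit $q''$ and $d''$; in that case $h'$ is vacant.

Consider a wheel on its own. With $h'$ vacant, let $Z_{ab}$ be its weight when the two ring vertices next to $h'$ have occupation numbers $a,b$. Let $Z_h$ be its weight with $h'$ occupied. Conditioning on the centre leaves a union of paths, and gives
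$$Z_{00}=1+3z,\qquad Z_{01}=z(1+3x),\qquad Z_{11}=x^2(1+zt),$$
$$Z_h=t^5\lambda(1+8\lambda+19\lambda^2+16\lambda^3+5\lambda^4+\lambda^5).$$
Thus $V=(Z_{00}+aZ_{01},\ Z_{01}+aZ_{11},\ bZ_h)$. Here $(a,b)=(1+z,\,1)/(1+2x)$, or $(a,b)=(1,0)$ if $q'',d''$ were omitted.

Since $Z_{01},Z_{11}\le Z_{00}$ and $0\le a\le1$, we have $V_1\le V_0$. Also $V_2\le\lambda V_0/3$, because this reduces to $11\lambda^4+8\lambda^3\ge17\lambda^2+13\lambda+2$.

In $.74t(MV)_0-(MV)_2$, the coefficients of $V_1$ and $V_2$ are negative. Substituting the two bounds shows that this expression is at least
$$\tfrac13tV_0\,(1.22-4.34t+3.74t^2-2.18t^3).$$
The cubic is decreasing and is positive at $.36$. Hence $\beta\le.74t$. Similarly,
$$\frac{4t(MV)_0-3(MV)_1}{t}=(1-2t+6t^2-4t^3)V_0-t(2-8t+5t^2)V_1-t(3-9t+5t^2)V_2 .$$
The first and third terms sum to at least $2tV_0$, and the second is at least $-2tV_0$. Hence $\alpha\le4t/3$.

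**Combining the ports.** For a wheel with pole $P$, apply Lemma 4 with $I$ the union of

- its spokes,
- the sets $I_0$ of its ports, and
- the vertices $k_R$ for the thick rhombi $R$ with pole $P$.

By the choices above, $F$ imposes only vacancies inside $U$. Each added $k_R$ has two pendant neighbours in $U$. It therefore acts as a vertex of activity $\lambda t^2=z$ adjacent to two consecutive ring vertices.

The ports multiply the weight of a wheel configuration by the probability, with the ring removed, that the required vertices $q,d$ are vacant. Apply Lemma 4 to one port at a time. It shows that this factor is at most the product of α over the ports of level 1 and β over the ports of level 2. If there are $i$ ports of level 1 and none of level 2, the factor is at least $t^i$.

All the wheel events in Proposition 3 are increasing. So an upper bound $W$ on the weight of such an event and a lower bound $D$ on the weight of its complement bound its probability by $W/(W+D)$.

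### 5.2 Boats

**The complement.** Put $a=1+z+zt$. Keeping only configurations with vacant hub and centre, the weight of "not strong" is at least
$$(1+z)a^2+2z(1+z)a=1+5t+4t^2-7t^3-9t^4+2t^5+7t^6-t^7-t^8\ge1+5t.$$

**Crossed, with vacant hub.** The weight is at most
$$X(\alpha_1,\alpha_2)=x^2t(1+x\alpha_1)(1+x\alpha_2)+x^3\big[(t+\alpha_1)(t+\alpha_2)+zt^2\alpha_1\alpha_2\big].$$
Take $\alpha_2=4t/3$. For $\alpha_1=4t/3$, $2t$ and $1$, substitution bounds $X/(x^2t)$ by $1+8.58z$, $1+11.03z$ and $5$, respectively. The same weight is at least $X(t,t)\ge x^2t(1+6z)\ge.9t$.

**Occupied hub.** The weight is at most $\beta_1\beta_2H$. With $g=1+x+z=2-t^2$,
$$tH=zt\,g\big((1+z)g+2x\big)+x^3t+x^2\big[(1+zt^2)^2+zt^2(1+zt)^2\big].$$
The first term is at most $xt^2(8-9.6t^2)$, and the last is at most $x^2+.04$. Hence
$$tH\le1.04+t(-1+6t-5t^2-7.1t^3)\le1.11 .$$
In the last step, the concave cubic lies below its tangent at $1/3$, and so below $.19$.

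These estimates give the following bounds $W$ on the weight of "strong".

| Case | $W$ | κ |
|---|---|---|
| regular | $.149+1.272z+.608t$ | .24 |
| closed | $.149+1.64z+.822t$ | .30 |
| open | $5t-8.2t^2+.362$ | .54 |
| used | $5t-8.2t^2$ | .34 |

In each row, $\kappa(1+5t)-W$ is a quadratic in $t$ with positive leading coefficient and negative discriminant. So the probability is at most $\kappa/(1+\kappa)$, as claimed.

The hub is open with probability at most $ct/(1+5.9t+ct)$, where $c=.608$ in the regular case and $c=.822$ in the closed case. These are at most $.066$ and $.087$.

### 5.3 Hexagons

Number the front ports at $h_1,h_2$ as 1, 2 and the back ports as 3, 4. The weight of "not strong" is at least
$$(1+z+2zt+z^2t)(1+zt^2)\ge1+t+t^2-3t^4+t^5\ge1+t+.65t^2=:D.$$

The strong configurations fall into four classes: only $h_1$ occupied, only $h_2$, both hubs, or neither hub. Their weights are at most $W_1,W_2,W_{12},W_0$, where $W_2$ is symmetric to $W_1$ and
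$$\begin{aligned}
W_1&=\beta_1\beta_3E,&E&=z(g+x\alpha_2)(1+x\alpha_4)+x^2(t+x\alpha_2+zt^2)(t+x\alpha_4),\\
W_{12}&=\beta_1\beta_2\beta_3\beta_4E',&E'&=x^2t(1+z+2x)+x^4+x^3/t+x^3tz,
\end{aligned}$$
$$W_0=x^2t\,\alpha_3\alpha_4\big[(t+x\alpha_1)(t+x\alpha_2)+zt^2\big].$$

For $\alpha_2=\alpha_4=.48$,
$$E=.2304+3.7088t-6.0688t^2+1.0896t^3+1.08t^4-.6t^5+1.08t^6-.52t^7 .$$
This is at most $.2304+3.7088t-5.536t^2\le.852$.

Maximising each monomial $x^at^b$ separately gives $t^2E'\le.18$. Also $tE'\le x^3+2t\le1$. In the regular case, therefore,
$$W_1,W_2\le.1955t,\qquad W_{12}\le.0095,\qquad W_0\le.0163 .$$

Each weight is affine, with nonnegative coefficients, in every $\alpha_i$ and $\beta_i$. The other cases follow by rescaling.

- A closed port multiplies one β by at most $1.352$.
- A used port forces one hub to be vacant and multiplies one α by at most $2.084$.
- An open port replaces one β by $.44$ and multiplies one α by at most $1.125$. At a front port we use $tE'\le1$.

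| Case | weight of "strong" | weight of "a given hub is open" |
|---|---|---|
| regular | $.391t+.0258$ | $.1955t+.0095$ |
| closed | $.46t+.0292$ | $.2644t+.0129$ |
| used | $.408t+.034$ | $.408t$ |
| open | $.22t+.166$ | $.22t+.166$ |

In the first three rows, the ratio of each entry to $D$ increases with $t$. Evaluating at $t=.36$ gives the stated bounds. In the last row, $.22t+.166\le.18D$ because the discriminant is negative, and this gives $.153$.

### 5.4 Links

In the open case the link cannot occur. Otherwise condition on both its hubs being vacant. Let $I$ consist of $q,d,q',d'$ and the spokes of both wheels. In the closed case, omit the spokes and the $q$-vertex on the side of the last object.

By Lemma 4, the probability that $j_R$ and $k_R$ are both open is at most
$$\frac{x^2\theta_1\theta_2}{1+z+x\theta_1\theta_2}.$$
An omitted side has $\theta_i=1$. Any other side has $\theta_i=(t+\rho)/(1+\rho)$, where
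$$\rho=t\,\frac{Z_{01}+Z_{11}}{Z_{00}+Z_{01}}\le\frac{z(1+3z+z^2)}{1+5.92z}\le.171 .$$
Put $\theta=(t+.171)/1.171$.

In the regular case, both $(x\theta)^2$ and $1+z+x\theta^2$ increase with $t$. Cut the range of $t$ at $0,.15,.25,.3,.36$. On each interval, evaluate the numerator at the right end and the denominator at the left end. The four bounds are $.054$, $.062$, $.062$ and $.064$.

In the closed case, the bound $.15$ is equivalent to
$$.0303-.358t+1.50335t^2-t^3\ge0 .$$
The left side is at least $.0303-.358t+1.14t^2$, whose discriminant is negative.

### 5.5 Weak boats

Reveal the weak boats one at a time, after $F$. For the weak object with $w_1$ open, we may condition on $h$ and $w_2$ being vacant. Let $I$ consist of the five spokes and the three vertices $k_R$.

The weight with $w_1$ occupied is
$$z(1+x)(1+2z)+x^2t(1+zt)\le z(1+2x)(1+2z).$$
The weight with $w_1$ vacant is at least $(1+z)(1+2z)^2$. The ratio of the two is at most $.31$, because
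$$2x^2t+.07z-.62z^2\le\tfrac8{27}+.002<.31 .$$
So each weak boat has conditional probability at most $.31/1.31<.237$. This completes the proof of Proposition 3. ∎

## 6. Summing over chains

Give a chain with $w$ weak boats the *mass* $\mathbb P(F)(.237)^w$. An *exit* of a chain is a node of its last object that lies in no earlier object. The next junction must be an exit. We give each exit a *value*, which depends on the last object.

| Last object | territory | core | gate |
|---|---|---|---|
| strong boat | .72 | .39 | .06 |
| weak boat | .65 | | .16 |
| link | .92 | .55 | .63 |
| hexagon | .72 at an $A_3$; .92 at a tail of type $A_4$; .78 otherwise | .39 | .16 |

**Lemma 5.** Fix a chain and an exit. Consider all one-object extensions having this exit as junction, and all their exits. The sum of mass times value over these is at most $.992$ times the original mass times value.

*Proof.* Divide by the original mass, and call the total contribution of one wheel or link its *cost*. All costs are bounded using Proposition 3.

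**The junction is a side node.** The new object is regular and shares no territory with the last one. The costs are at most:

- $.064(.92)<.059$ for a link;
- $.053(.92+.78)+.01(.39)=.094$ for a hexagon;
- $.066(.72+.72+.06)=.099$ for a boat entered from its core.

Lemma 1(c) leaves the following possibilities.

| Junction, last object | Possible next objects | Sum | Value |
|---|---|---|---|
| core, wheel | 2 wheels, 3 links | .375 | .39 |
| core, link | 3 wheels, 4 links | .533 | .55 |
| gate, strong boat | the link | .059 | .06 |
| gate, weak boat | the link, one hexagon | .153 | .16 |
| gate, hexagon | one weak boat | .155 | .16 |
| gate, link | any object of the boat | .614 | .63 |

The last sum bounds $2(.194)(.72)+2(.237)(.65)+.066(.39)$.

**The junction is a territory.** A boat costs at most
$$\mathbb P(\text{strong}\mid F)(.72+.06)+\mathbb P(\text{hub open}\mid F)(.39)+.237(.16).$$
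A hexagon costs at most its probability of being strong times the value of its other territory, plus, for each hub, the probability that the hub is open times the value of its side node.

In the open and used cases, the side node at the special port already lies in the last object, so it is not an exit. With Lemma 1(b), this gives the following costs.

| Next object | regular | closed | open | used |
|---|---|---|---|---|
| boat | .215 | .253 | .312 | .237 |
| hexagon, from its tail | .105 | .125 | .170 | .117 |
| hexagon, from a head $A_3$ | .125 | .148 | .201 | .140 |
| hexagon, from a head $A_4$ | .099 | | | |
| link whose side node is a core | .036 | .083 | 0 | |
| any link | .041 | .095 | 0 | |

By Lemma 1(a), the regular costs add up to at most $.752$ at an $A_3$, $.852$ at an $A_4$, and $.730$ at an $A_5$.

After a weak boat, every case is regular and that boat is excluded. The sum is at most $.852-.215=.637$, against the value $.65$.

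After a link, that link is excluded and two wheels are in the used case. The sum is at most $.852-.036+2(.022)=.860$, against the value $.92$.

After a strong object, consider an adjacent link together with the wheel across it. By the table, their combined cost is larger in the closed case than in the open case, so we use the closed case.

| Junction, last object | Sum | Value |
|---|---|---|
| $A_3$, boat | $.083+.253+.036+2(.125)=.622$ | .72 |
| $A_3$, hexagon | $.083+.148+.036+2(.215)=.697$ | .72 |
| $A_4$, boat | $.083+.125+.041+.105+.036+.215+.099=.704$ | .72 |
| $A_4$, hexagon with this head | $.852-.099=.753$ | .78 |
| $A_4$, hexagon with this tail | $.083+.253+.095+.125+.036+.215+.099=.906$ | .92 |
| $A_5$, hexagon | $2(.095+.125)+2(.105)+3(.041)=.773$ | .78 |

Every sum is at most $.992$ times the corresponding value. ∎

**Proof of the Theorem.** Only boundedly many objects lie near a given vertex, and all values lie in $[.06,.92]$. By Lemma 5 and Proposition 3, an occurring chain of length $m$ starts near that vertex with probability $O(.992^m)$. The constant depends neither on $\lambda\ge16/9$, nor on the tiling, nor on the boundary conditions.

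By Section 4, summing over the vertices of Δ proves (1) for $\lambda\ge16/9$. Section 3 covers $\lambda\le16/9$. Finally, the restriction of any Gibbs measure to Λ is a mixture of the measures $\mu_\Lambda^\tau$. Letting Λ increase to G in (1) gives uniqueness. ∎

**Proof of the Corollary.** Let $f$ depend only on a finite set Δ. By (1) and the Markov property, the covariance of $f$ with a bounded function supported at distance $r$ from Δ is $O(|\Delta|e^{-c_2r})$.

Now let Λ be a ball around Δ, with empty boundary condition. The $n$th derivative of $\mu_\Lambda(f)$ in $\log\lambda$ is the sum, over $v_1,\dots,v_n\in\Lambda$, of the joint cumulants of $f$ and the occupation variables at the $v_i$.

Suppose the farthest $v_i$ is at distance $r$ from Δ. Then an annulus of width at least $r/n-1$ separates these variables into two nonempty groups. By (1), all mixed moments factorise across the annulus, up to an error that is exponentially small in $r$. So the cumulant is exponentially small in $r$.

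Balls in G grow polynomially, so each derivative is bounded uniformly in Λ and λ. By the Arzelà–Ascoli theorem, the limit as Λ increases to G is $C^\infty$. ∎
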